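\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}

\begin{document}

\title[The longest progression of squarefree numbers]{A lower bound sieve for fractions and \\ the longest arithmetic progression of squarefree numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sieve estimate for fractions $a/t$ with $a,t\leq X$. It allows arbitrary residue class restrictions modulo small primes or their squares, and the product of the moduli may be any fixed power of $X$.

We apply it to Konyagin's problem on the longest arithmetic progression of squarefree numbers in $[1,N]$. Only the order of magnitude of this length was known, and we show that it is asymptotic to $(\log N)^2$. More generally, the squarefree numbers in $[1,N]$ contain a homothetic copy of every set of at most $(1-\varepsilon)(\log N)^2$ integers of diameter $N^{o(1)}$, and this threshold is sharp.
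\end{abstract}

\maketitle

\section{Introduction}

This paper gives asymptotic formulae for the number of fractions of small height which avoid prescribed residue classes modulo many prime powers. The classes are arbitrary, and the product of the moduli may be far larger than the number of fractions being sifted. Such estimates are needed for the following extremal problem. \medskip

By a theorem of Mirsky~\cite{Mirsky}, a finite set of integers which misses a residue class modulo every prime square has infinitely many translates inside the squarefree numbers. It is much less clear how large an additive configuration can be if it has to lie among the squarefree numbers up to $N$. For sumsets, this was studied by Erd\H{o}s and S\'ark\"ozy~\cite{ES}, Konyagin~\cite{Kon} and van Doorn and Tao~\cite{vDT}. Konyagin~\cite{KonTalk} also asked for the length $G_2(N)$ of the longest arithmetic progression of squarefree numbers in $[1,N]$, and proved~\cite[Theorem 4]{Kon} that
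\begin{align}\label{eq:kon}
(\log N)^2\ll G_2(N)\ll(\log N)^2.
\end{align}
Recently, Croot, Mao and Yip~\cite{CMY} extended the upper bound to the dimension of Hilbert cubes.

\medskip
There is a simple local obstruction: the difference of a squarefree progression with $y^2$ terms is divisible by every prime $p\leq y$, and so is at least $e^{(1+o(1))y}$. The question is whether the primes above $y$ force the terms to be substantially larger still. Each prime of size $\asymp y$ which does not divide the difference excludes a positive proportion of the possible first terms. Hence only $e^{O(y/\log y)}$ candidates should have to be tried before one survives. However, a direct application of Brun's sieve to these conditions involves moduli of size $e^{Cy}$, and this loses a constant factor in the length of the progression.

\subsection{Progressions and patterns of squarefree numbers}
We show that the local obstruction alone determines the asymptotic size of $G_2(N)$. An integer is called \emph{$r$-free} if it is not divisible by the $r$th power of a prime. Let $G_r(N)$ be the largest number of terms of a non-constant arithmetic progression of $r$-free numbers in $[1,N]$.

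\begin{thm}\label{thm:ap}
Let $r\geq2$. Then for large $N$,
\begin{align*}
G_r(N)=\left(1+O_r\left(\frac1{\log\log N}\right)\right)(\log N)^r.
\end{align*}
\end{thm}

Arithmetic progressions turn out to be asymptotically the hardest patterns of small diameter to find.

\begin{thm}\label{thm:pattern}
Let $r\geq2$ and $\varepsilon\in(0,1)$, and let $N$ be large in terms of $r$ and $\varepsilon$. Let $D\in\mathbb N$, and suppose that the non-empty set $\mathcal H\subseteq\{0,1,\dots,D\}$ satisfies
\begin{align}\label{eq:pattern}
|\mathcal H|^{1/r}+\log D\leq(1-\varepsilon)\log N.
\end{align}
Then there are $a,d\in\mathbb N$ such that $a+dh$ is an $r$-free number in $[1,N]$ for every $h\in\mathcal H$.
\end{thm}

The factor $1-\varepsilon$ in (\ref{eq:pattern}) cannot be replaced by $1+\varepsilon$. Indeed, let $2\leq k\leq D$ and $\mathcal H=\{0,\dots,k-2\}\cup\{D\}$. If $a+d\mathcal H$ is $r$-free, then every prime with $p^r<k$ divides $d$. Since $dD\leq N$, this gives $k^{1/r}+\log D\leq(1+o(1))\log N$.

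\medskip
For primes, the analogous obstruction bounds the length of a progression in $[1,N]$ by $(1+o(1))\log N$, and Erd\H{o}s asked whether the truth is $o(\log N)$ (see~\cite[Problem 200]{EP}). Theorem~\ref{thm:ap} shows that for $r$-free numbers not even the constant can be lowered.

\subsection{A sieve estimate for fractions}
We take $d=t\prod_{p\leq y}p$, where $t$ runs through a short range. For $p\nmid t$, the condition that no element of $a+d\mathcal H$ is divisible by $p^r$ depends only on the fraction $a/t$ modulo $p^r$. This is the only property of the condition which our sieve uses.

\begin{defn}[Homogeneous functions]\label{def:hom}
A function $F:(\Z/q\Z)^2\to\mathbb C$ is \emph{homogeneous modulo $q$} if $F(ua,ut)=F(a,t)$ for all $a,t\in\Z/q\Z$ and all $u\in(\Z/q\Z)^\times$. We write $\E F$ for the mean value of $F$, and also regard $F$ as a periodic function on $\Z^2$.
\end{defn}

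\begin{thm}\label{thm:sieve}
Let $r,K\in\mathbb N$. There is $\delta=\delta(r,K)>0$ with the following property.

Let $X\geq2$, and let $\mathcal P$ be a set of primes with $p^r\leq X^{1/10}$ for all $p\in\mathcal P$ and $\prod_{p\in\mathcal P}p^r\leq X^K$. For each $p\in\mathcal P$, let $F_p$ be homogeneous modulo $p^r$ with $|F_p|\leq1$. If $I$ and $J$ are intervals of integers with $|I|,|J|\geq X$, then
\begin{align*}
\frac1{|I||J|}\sum_{a\in I}\sum_{t\in J}\prod_{p\in\mathcal P}F_p(a,t)=\prod_{p\in\mathcal P}\E F_p+O_{r,K}(X^{-\delta}).
\end{align*}
\end{thm}

The following special case is a counterpart of the large sieve which also gives lower bounds.

\begin{cor}\label{cor:sieve}
Fix $r\in\mathbb N$ and $\alpha,\varepsilon\in(0,1)$. For each prime $p\leq y$, let $\Omega(p)\subseteq\Z/p^r\Z$ with $|\Omega(p)|\leq\alpha p^r$. Let $X\geq e^{\varepsilon y}$ be an integer. Then, as $y\to\infty$, the number of pairs $1\leq a,t\leq X$ with $p\nmid t$ and $(a/t \bmod p^r)\notin\Omega(p)$ for every $p\leq y$ is
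\begin{align*}
(1+o(1))\,X^2\prod_{p\leq y}\left(1-\frac1p\right)\left(1-\frac{|\Omega(p)|}{p^r}\right).
\end{align*}
\end{cor}

\subsubsection{Comparison with sieves for integers}
For general periodic functions, the Chinese remainder theorem gives an estimate like Theorem~\ref{thm:sieve} only when $K<1$. Without homogeneity this restriction is real. If $M=\prod_{p\in\mathcal P}p$ and $u_p$ is the inverse of $M/p$ modulo $p$, then each function $a\mapsto e^{2\pi iau_p/p}$ has mean zero. Their product is $e^{2\pi ia/M}$, which is close to $1$ on $[1,X]$ when $X=o(M)$. In particular, Theorem~\ref{thm:sieve} fails for a fixed denominator.

\subsubsection{Comparison with the $q$-van der Corput method}
Heath-Brown~\cite{HB} and Graham and Ringrose~\cite{GR} used repeated differencing to bound character sums whose modulus has many small factors. The method of~\cite{GR} applies to intervals whose length is a small power of the modulus, and Wu and Xi~\cite{WX} extended it to algebraic trace functions. We difference in the same way. In those papers the resulting complete sums are estimated through the Riemann hypothesis over finite fields (see also Fouvry, Kowalski and Michel~\cite{FKM} for the connection with Gowers norms). This is not available for arbitrary functions $F_p$.

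\medskip
We instead observe that our complete sums count configurations $c+b/x_0,\dots,c+b/x_m$. Three-term progressions involving reciprocals were studied by Bourgain and Chang~\cite{BC}. To treat our longer configurations we use the degree lowering method of Peluse~\cite{Pel} and Peluse and Prendiville~\cite{PP}, in a form close to the criterion of Frantzikinakis~\cite{Fra}. The price is that $\delta(r,K)$ decays very quickly with $K$. We therefore obtain the error term in Theorem~\ref{thm:ap} by a separate argument.

\subsection{Structure of the paper}
Section~\ref{sec:sieve} contains the proofs of Theorem~\ref{thm:sieve} and Corollary~\ref{cor:sieve}. \medskip

In Section~\ref{sec:pattern} we construct lower bound sieve weights with few terms, and deduce Theorem~\ref{thm:pattern}. \medskip

Section~\ref{sec:ap} deals with arithmetic progressions. There the excluded classes form intervals after dilation, and a Fourier expansion can replace Theorem~\ref{thm:sieve}. This gives Theorem~\ref{thm:ap}. We finish by determining the largest dimension of a Hilbert cube of squarefree numbers up to a factor of $1.35$.

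\subsection{Notation}
The letter $p$ is reserved for primes, and $e(x)=e^{2\pi ix}$. We use the prime number theorem in the form $\vartheta(y):=\sum_{p\leq y}\log p=y+O(y/\log y)$. Averages are denoted by $\E$ and complex conjugation by $\Cc$. A function $f$ is \emph{$1$-bounded} if $|f|\leq1$. All characters are additive.

\medskip
For $\omega\in\{0,1\}^l$ put $|\omega|=\omega_1+\dots+\omega_l$. For $Z=\Z/q\Z$, $f:Z\to\mathbb C$ and $h\in Z^l$, we write
\begin{align*}
\Delta_hf(x)=\prod_{\omega\in\{0,1\}^l}\Cc^{l-|\omega|}f(x+\omega\cdot h)\quad\mbox{ and }\quad\|f\|_{U^l}^{2^l}=\E_{x\in Z}\E_{h\in Z^l}\Delta_hf(x).
\end{align*}
These are the norms of Gowers~\cite{Gow}. For $1$-bounded $f$, the definition and Parseval's identity give
\begin{align}\label{eq:gowers}
\|f\|_{U^{l+j}}^{2^{l+j}}=\E_{h\in Z^l}\|\Delta_hf\|_{U^j}^{2^j}\quad\mbox{ and }\quad\|f\|_{U^2}^2\leq\max_\psi|\E_xf(x)\psi(x)|,
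\end{align}
where $\psi$ runs over the characters of $Z$.

\subsection{Standard inequalities}
We shall need two well-known inequalities.

\begin{lemma}[Brun--Titchmarsh inequality]\label{lem:bt}
If $y>0$ and $h>1$, then $(y,y+h]$ contains at most $2h/\log h$ primes.
\end{lemma}

\begin{lemma}[Box Cauchy--Schwarz inequality]\label{lem:box}
Let $Y$ be a finite set and let $g,b_1,\dots,b_l:Y^l\to\mathbb C$. Suppose that each $b_i$ is $1$-bounded and independent of the $i$th coordinate. Then
\begin{align*}
\big|\E_{h\in Y^l}\,g(h)b_1(h)\cdots b_l(h)\big|^{2^l}\leq\E_{h^0,h^1\in Y^l}\prod_{\omega\in\{0,1\}^l}\Cc^{|\omega|}g(h^\omega),\quad\mbox{ where }h^\omega=(h_1^{\omega_1},\dots,h_l^{\omega_l}).
\end{align*}
If $Y=\Z/q\Z$ and $g(h)=f(x+u_1h_1+\dots+u_lh_l)$ with units $u_i$, then the right hand side is $\|f\|_{U^l}^{2^l}$.
\end{lemma}

This form of Lemma~\ref{lem:bt} is due to Montgomery and Vaughan~\cite{MV}. Lemma~\ref{lem:box} follows from $l$ applications of the Cauchy--Schwarz inequality, see~\cite[Appendix B]{GT}.

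\section{Sieving fractions}\label{sec:sieve}

Here we prove Theorem~\ref{thm:sieve}. The main case is the one in which every $F_p$ has mean zero.

\subsubsection*{Proof idea}
We split $\mathcal P$ into a bounded number of blocks, each with modulus at most $X^{1/5}$. Differencing in a direction $(c,1)$ removes all blocks but one, and leaves a Gowers norm along lines in this direction. For a single direction this norm can be large. However, on such a line the fraction $a/t$ takes the form $c+b/x$. After averaging over $b$ and $c$, the values $c+b/x$ at the vertices $x$ of a typical cube behave like independent random variables. Hence the norm is small for most directions.

\subsection{Degree lowering}
The next lemma is the independence statement we need. Its proof follows the method of~\cite{Pel,PP}, and we include the details.

\begin{lemma}\label{lem:indep}
Let $m\geq2$, $\eta\in(0,1]$ and $Z=\Z/q\Z$. Let $\rho=(\rho_0,\dots,\rho_m)$ be a random element of $Z^{m+1}$ such that
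\begin{enumerate}[{\rm (1)}]
\item $\rho_i-\rho_j$ is always a unit when $i\neq j$,
\item for each non-zero $\xi\in Z^{m+1}$, the probability that $\xi\cdot\rho=0$ is at most $\eta$.
\end{enumerate}
Then for some $\kappa=\kappa(m)>0$ and all $1$-bounded $f_0,\dots,f_m:Z\to\mathbb C$,
\begin{align}\label{eq:indep}
\Lambda(f_0,\dots,f_m):=\E_\rho\,\E_{b,c\in Z}\prod_{i=0}^mf_i(c+\rho_ib)=\prod_{i=0}^m\E f_i+O_m(\eta^\kappa).
\end{align}
\end{lemma}

\begin{proof}
For $0\leq j\leq m+1$, let $P(j)$ be the assertion that (\ref{eq:indep}) holds, for some $\kappa=\kappa(m,j)>0$, whenever $f_i$ is a character for every $i\geq j$. We have to prove $P(m+1)$.

If $f_i(x)=e(\xi_ix/q)$ for all $i$, then $\Lambda=1$ for $\xi=0$. For $\xi\neq0$, averaging over $b$ and using (2) gives $|\Lambda|\leq\eta$. So $P(0)$ holds. Now let $j\leq m$, and assume that $P(j)$ holds with error at most $\eta'\ll_m\eta^{\kappa(m,j)}$. Let $f_i$ be a character for every $i>j$.

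\medskip
\underline{Step 1}: A reduction. For $i<j$, write $f_i=\E f_i+2g_i$, where $g_i$ is $1$-bounded with mean zero. By multilinearity, we may thus assume that each $f_i$ with $i\neq j$ either equals $1$ or has mean zero. If they all equal $1$, then $\Lambda=\E f_j$. So we assume that $\E f_i=0$ for some $i\neq j$, and must show that $\Lambda$ is small. Define
\begin{align*}
R_{\rho,b}(x)=\prod_{i\neq j}f_i(x+(\rho_i-\rho_j)b)\quad\mbox{ and }\quad R(x)=\E_{\rho,b}R_{\rho,b}(x).
\end{align*}
For any $g:Z\to\mathbb C$, we have $\E_xg(x)R(x)=\Lambda(f_0,\dots,g,\dots,f_m)$, with $g$ in position $j$. Taking $g$ to be a character, we see from $P(j)$ and (\ref{eq:gowers}) that
\begin{align}\label{eq:u2}
\|R\|_{U^2}^2\leq\eta'.
\end{align}

\underline{Step 2}: Control by a Gowers norm. For fixed $\rho$, replace $(c,b)$ by $(c-\sum_{i\neq j}\rho_ih_i,\,b+\sum_{i\neq j}h_i)$, and average over $h_i\in Z$. For $i\neq j$, the argument of $f_i$ does not depend on $h_i$. The argument in position $j$ becomes $c+\rho_jb+\sum_{i\neq j}(\rho_j-\rho_i)h_i$. Hence (1) and Lemma~\ref{lem:box} give $|\E_xg(x)R(x)|\leq\|g\|_{U^m}$ for every $g$. With $g=\overline R$, we obtain
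\begin{align}\label{eq:control}
|\Lambda(f_0,\dots,f_m)|^2\leq\E_x|R(x)|^2\leq\|R\|_{U^m}.
\end{align}

\underline{Step 3}: Lowering the degree. We claim that for every $l\geq1$,
\begin{align}\label{eq:lower}
\|R\|_{U^{l+2}}^{2^{2l+2}}\leq\eta'+\|R\|_{U^{l+1}}.
\end{align}
For each $h\in Z^l$, choose a character $\psi_h$ for which $\gamma(h)=\E_x\Delta_hR(x)\psi_h(x)$ has the largest absolute value. By (\ref{eq:gowers}),
\begin{align*}
\|R\|_{U^{l+2}}^{2^{l+2}}\leq\E_h|\gamma(h)|^2=\E_x\E_h\,\overline{\gamma(h)}\,\psi_h(x)\Delta_hR(x).
\end{align*}
Write $\Sigma h=h_1+\dots+h_l$. One factor of $\Delta_hR(x)$ is $\E_{\rho,b}R_{\rho,b}(x+\Sigma h)$, and each of the others is independent of some $h_i$. For fixed $x,\rho,b$, apply Lemma~\ref{lem:box} with $g(h)=\overline{\gamma(h)}\psi_h(x)R_{\rho,b}(x+\Sigma h)$. By H\"older's inequality and $|\gamma|\leq1$,
\begin{align*}
\|R\|_{U^{l+2}}^{2^{2l+2}}\leq\E_{h^0,h^1}|\gamma(h^0)|\,\big|\Lambda(f_0',\dots,\Psi,\dots,f_m')\big|,
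\end{align*}
where
\begin{align*}
\Psi=\prod_{\omega}\Cc^{|\omega|}\psi_{h^\omega}\quad\mbox{ and }\quad f_i'(x)=\prod_\omega\Cc^{|\omega|}f_i(x+\Sigma h^\omega).
\end{align*}
Here $\Psi$ is a character, and $f_i'$ is a constant of modulus $1$ for $i>j$. So $P(j)$ applies, and bounds the last $\Lambda$ by $\eta'$ unless $\Psi=1$. To prove (\ref{eq:lower}), it therefore suffices to show that for each fixed $h^1$,
\begin{align}\label{eq:lowrank}
\E_{h^0}|\gamma(h^0)|1_{\Psi=1}\leq\|R\|_{U^{l+1}}.
\end{align}
Write $h=h^0$ and $\phi_h=\prod_{\omega\neq0}\Cc^{|\omega|+1}\psi_{h^\omega}$. If $\Psi=1$, then $\psi_h=\phi_h$. Thus the square of the left hand side of (\ref{eq:lowrank}) is at most
\begin{align}\label{eq:square}
\E_h\big|\E_x\Delta_hR(x)\phi_h(x)\big|^2=\E_{x,x'}\E_h\,\Delta_hR(x)\overline{\Delta_hR(x')}\,\phi_h(x-x').
\end{align}
Each factor of $\phi_h$ is independent of some $h_i$. We may therefore apply Lemma~\ref{lem:box} with $g(h)=R(x+\Sigma h)\overline{R(x'+\Sigma h)}$. By H\"older's inequality, the $2^l$th power of (\ref{eq:square}) is at most
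\begin{align*}
\E_{x,x'}\|\Delta_{x-x'}R\|_{U^l}^{2^l}=\|R\|_{U^{l+1}}^{2^{l+1}}.
\end{align*}
This proves (\ref{eq:lowrank}), and hence (\ref{eq:lower}).

\medskip
\underline{Step 4}: Conclusion. Starting from (\ref{eq:u2}) and using (\ref{eq:lower}) for $1\leq l\leq m-2$, we find that $\|R\|_{U^m}\ll_m\eta^{\kappa'}$ for some $\kappa'=\kappa'(m,j)>0$. By (\ref{eq:control}), $P(j+1)$ holds.
\end{proof}

\subsection{Homogeneous functions along lines}
For $G:(\Z/q\Z)^2\to\mathbb C$, we define
\begin{align*}
\mathcal U_s(G)=\E_{a,t,c\in\Z/q\Z}\,\big\|x\mapsto G(a+cx,t+x)\big\|_{U^s}^{2^s}.
\end{align*}

\begin{lemma}\label{lem:lines}
Let $s\geq2$. There is $\kappa=\kappa(s)>0$ such that $\mathcal U_s(G)\ll_sp^{-\kappa}$ for every $1$-bounded function $G$ which is homogeneous modulo $p^r$ and has mean zero.
\end{lemma}

\begin{proof}
We may assume that $p>2\cdot4^s$. Let $Z=\Z/p^r\Z$ and $f(u)=G(u,1)$. By homogeneity, $G(a,t)=f(a/t)$ when $p\nmid t$. Since $\E G=0$, this implies $|\E f|\leq1/(p-1)$. Replacing $x$ by $x-t$ and putting $b=a-ct$, we get
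\begin{align*}
\mathcal U_s(G)=\E_{x\in Z}\E_{h\in Z^s}\E_{b,c\in Z}\prod_{\omega\in\{0,1\}^s}\Cc^{s-|\omega|}G(b+cx_\omega,x_\omega),\quad\mbox{ where }x_\omega=x+\omega\cdot h.
\end{align*}
Call $(x,h)$ good if the $x_\omega$ are non-zero and pairwise distinct modulo $p$. The proportion of pairs which are not good is at most $4^s/p<1/2$. For good pairs we have $G(b+cx_\omega,x_\omega)=f(c+\rho_\omega b)$, where $\rho_\omega=1/x_\omega$.

\medskip
Choose a good pair uniformly at random. The vector $\rho=(\rho_\omega)$ satisfies condition (1) of Lemma~\ref{lem:indep}. To check (2), let $\xi\neq0$ and write $\xi=p^v\xi'$ with $v<r$ and $\xi'\not\equiv0\bmod p$. If $\xi\cdot\rho=0$, then
\begin{align*}
\sum_\omega\xi'_\omega\prod_{\omega'\neq\omega}(x+\omega'\cdot h)\equiv0\pmod p.
\end{align*}
Fix $h$ such that the $\omega\cdot h$ are distinct modulo $p$. The left hand side is a polynomial in $x$ of degree less than $2^s$. It is not the zero polynomial modulo $p$, because it does not vanish at $x=-\omega\cdot h$ when $p\nmid\xi'_\omega$. Hence (2) holds with $\eta=2^{s+1}/p$. By Lemma~\ref{lem:indep} with $m=2^s-1$,
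\begin{align*}
\mathcal U_s(G)\leq\frac{4^s}p+|\E f|^{2^s}+O_s(p^{-\kappa(m)}),
\end{align*}
and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sieve}}
We now carry out the differencing.

\begin{proof}[Proof of Theorem~\ref{thm:sieve}]
Write $F_p=\E F_p+2G_p$, so that $G_p$ is homogeneous and $1$-bounded with mean zero. For $S\subseteq\mathcal P$, put $G_S=\prod_{p\in S}G_p$ and $q_S=\prod_{p\in S}p^r$. On expanding the product, we see that the error term in Theorem~\ref{thm:sieve} is at most
\begin{align}\label{eq:expand}
3^{|\mathcal P|}\max_{S\neq\emptyset}\big|\E_{v\in I\times J}G_S(v)\big|.
\end{align}

\underline{Case 1}: $q_S\leq X^{1/5}$. The function $G_S$ has period $q_S$ in both variables, and it has mean zero by the Chinese remainder theorem. Discarding incomplete periods, we get $|\E_{v\in I\times J}G_S(v)|\leq2X^{-4/5}$.

\medskip
\underline{Case 2}: $q_S>X^{1/5}$. We distribute the primes of $S$ into blocks, starting a new block as soon as the modulus of the current one exceeds $X^{1/10}$. Put $s=10K$. After adding empty blocks, we obtain a partition $S=S_0\cup\dots\cup S_s$ whose moduli $q_i=q_{S_i}$ satisfy $q_i\leq X^{1/5}$ for all $i$ and $q_0>X^{1/10}$.

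For $c,h_1,\dots,h_s\in\{0,\dots,q_0-1\}$, both coordinates of $(q_1h_1+\dots+q_sh_s)(c,1)$ are at most $sX^{3/5}$. Since $|I|,|J|\geq X$, it follows that
\begin{align*}
\E_{v\in I\times J}G_S(v)=\E_{v\in I\times J}\E_c\E_h\prod_{i=0}^sG_{S_i}\big(v+(q_1h_1+\dots+q_sh_s)(c,1)\big)+O(sX^{-2/5}).
\end{align*}
For $i\geq1$, the factor $G_{S_i}$ does not depend on $h_i$, and $q_i$ is a unit modulo $q_0$. By Lemma~\ref{lem:box}, the average over $h$ is bounded in absolute value by the $U^s$ norm of $x\mapsto G_{S_0}(v+x(c,1))$ on $\Z/q_0\Z$.

This norm depends only on $v$ modulo $q_0$, and each such class contains at most $4|I||J|/q_0^2$ points of $I\times J$. Hence H\"older's inequality gives
\begin{align*}
|\E_{v\in I\times J}G_S(v)|\leq\big(4\,\mathcal U_s(G_{S_0})\big)^{1/2^s}+O(sX^{-2/5}).
\end{align*}
By the Chinese remainder theorem and Lemma~\ref{lem:lines}, there is $C=C(s)\geq1$ with
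\begin{align*}
\mathcal U_s(G_{S_0})=\prod_{p\in S_0}\mathcal U_s(G_p)\leq C^{|\mathcal P|}X^{-\kappa/(10r)}.
\end{align*}

Let $2\delta=\min\{2/5,\kappa/(10r2^s)\}$. The two cases show that (\ref{eq:expand}) is $\ll_K(3C)^{|\mathcal P|}X^{-2\delta}$. Finally, $|\mathcal P|!\leq X^K$ implies $(3C)^{|\mathcal P|}\ll_{r,K}X^\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sieve}]
Let $F_p$ be the indicator function of the pairs with $p\nmid t$ and $a/t\notin\Omega(p)$. We have $\prod_{p\leq y}p^r\leq4^{ry}\leq X^{2r/\varepsilon}$, and $y^r\leq X^{1/10}$ for large $y$. So Theorem~\ref{thm:sieve} applies. Its main term is at least $((1-\alpha)/2)^{\pi(y)}=e^{-o(y)}$, while its error term is $O(e^{-\delta\varepsilon y})$.
\end{proof}

\section{Patterns of $r$-free numbers}\label{sec:pattern}

To deduce Theorem~\ref{thm:pattern}, we sift by all primes up to a bound $z=e^{O(y/\log y)}$, using only $e^{O(y/\log y)}$ sieve weights. Theorem~\ref{thm:sieve} evaluates the resulting terms, and the primes above $z$ can be treated trivially.

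\subsection{The sieve parameters}
In this section and the next, $r\geq2$ is fixed, implied constants may depend on $r$, and $y$ is a large integer. We write
\begin{align*}
\ell=\frac y{\log y}\quad\mbox{ and }\quad W=\prod_{p\leq y}p.
\end{align*}

\begin{lemma}\label{lem:density}
There is an absolute constant $A\geq1$ such that
\begin{align*}
\prod_{p\leq y}\left(1-\frac1p\right)\prod_{p>y}\left(1-\frac{y^2}{p^2}\right)^2\geq e^{-A\ell}.
\end{align*}
\end{lemma}

\begin{proof}
The first product is at least $1/y$. The primes $p>2y$ contribute $e^{-O(\ell)}$, since $\sum_{p>2y}y^2/p^2\ll\ell$. For $y<p\leq2y$ we have $1-y^2/p^2\geq(p-y)/(2y)$. If $2^{-j}y>\sqrt y$, then by Lemma~\ref{lem:bt} at most $2^{2-j}\ell$ primes satisfy $2^{-j-1}y<p-y\leq2^{-j}y$. Therefore
\begin{equation*}
\sum_{y<p\leq2y}\log\frac{2y}{p-y}\leq\sqrt y\log(2y)+\sum_{j\geq0}(j+2)2^{2-j}\ell\ll\ell.\qedhere
\end{equation*}
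\end{proof}

From now on, we put $V=e^{-A\ell}$ and $z=\lceil e^\ell/V\rceil$.

\subsection{Sieve weights with few terms}
We use a truncated inclusion--exclusion of Brun's type, and estimate it by Rankin's trick. Given numbers $u_p$ and a set of primes $S$, write $u_S=\prod_{p\in S}u_p$.

\begin{lemma}\label{lem:weights}
There are an absolute constant $B$ and weights $\lambda(S)\in\{-1,0,1\}$, indexed by the sets $S$ of primes $p\leq z$, such that:
\begin{enumerate}[{\rm (1)}]
\item If $0\leq u_p\leq1$ for all $p\leq z$, then $\sum_S\lambda(S)u_S\leq\prod_{p\leq z}(1-u_p)$.
\item If $0\leq\tau_p\leq\min\{1,2y^2/p^2\}$ for all $p\leq z$, then $\sum_S\lambda(S)\tau_S\geq\prod_{p\leq z}(1-\tau_p)-V/2$.
\item We have $\sum_S|\lambda(S)|3^{|S|}\leq e^{B\ell}$.
\item If $\lambda(S)\neq0$, then $\prod_{p\in S}p\leq e^{By}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\begin{align*}
w_p=\max\{2,p/y\},\qquad P=\prod_{p\leq z}(1+4w_p^{-3/2}),\qquad Q=(4P/V)^2.
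\end{align*}
Since $\sum_pw_p^{-3/2}\ll\ell$, both $P$ and $Q$ are $e^{O(\ell)}$. Let $\mathcal D$ be the family of sets $S$ with $w_S\leq Q$. It contains $\emptyset$ and is closed under taking subsets. Let $\mathcal D'$ be the family of sets outside $\mathcal D$ which arise from a member of $\mathcal D$ by adding one prime. We take $\lambda(S)=(-1)^{|S|}$ on $\mathcal D$, $\lambda(S)=-1$ on $\mathcal D'$, and $\lambda(S)=0$ otherwise.

\medskip
\underline{Proof of (1)}: Both sides are affine in each $u_p$, so we may assume that $u_p\in\{0,1\}$. Let $E=\{p:u_p=1\}$. If $E=\emptyset$, both sides equal $1$. Otherwise fix $p\in E$, and pair each $S\subseteq E\setminus\{p\}$ with $S\cup\{p\}$. If both sets lie in $\mathcal D$, their weights cancel. If only $S$ does, then $\lambda(S\cup\{p\})=-1$. If neither does, both weights are at most $0$. So every pair contributes at most $0$.

\medskip
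\underline{Proof of (2)}: We have $\tau_p\leq4w_p^{-2}$, and thus
\begin{align*}
\prod_{p\leq z}(1-\tau_p)-\sum_S\lambda(S)\tau_S\leq2\sum_{S\notin\mathcal D}\tau_S\leq2Q^{-1/2}\sum_S\tau_Sw_S^{1/2}\leq2Q^{-1/2}P=\frac V2.
\end{align*}

\underline{Proof of (3) and (4)}: We have $\sum_{S\in\mathcal D}3^{|S|}\leq\sum_S3^{|S|}(Q/w_S)^{3/2}\leq Q^{3/2}P$, and the sum over $\mathcal D'$ is at most $3z$ times as large. If $S\in\mathcal D$, then $2^{|S|}\leq Q$, so $|S|\ll\ell$. Since $p\leq yw_p$, we get $\prod_{p\in S}p\leq y^{|S|}Q=e^{O(y)}$. A member of $\mathcal D'$ has one further prime, which is at most $z$.
\end{proof}

\subsection{The large primes}

\begin{lemma}\label{lem:large}
Let $\mathcal H$ be a set of at most $y^r$ integers, and let $d,X,N\in\mathbb N$ with $N\geq e^{y/2}$ and $X\geq N^{2/3}$. Suppose that $a+d\mathcal H\subseteq[1,N]$ for $1\leq a\leq X$. Then at most $VX/10$ of these $a$ satisfy $p^r\mid a+dh$ for some $h\in\mathcal H$ and some $p>z$.
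\end{lemma}

\begin{proof}
The number of such $a$ is at most
\begin{align*}
y^r\sum_{z<p\leq N^{1/2}}\left(\frac X{p^2}+1\right)\leq y^rX\left(\frac1z+N^{-1/6}\right)\leq y^rX\big(e^{-\ell}V+e^{-y/12}\big),
\end{align*}
which is less than $VX/10$ for large $y$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pattern}}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
We choose
\begin{align*}
y=\lfloor(1-\varepsilon/2)\log N-\log D\rfloor,\qquad X=\lfloor N/2\rfloor,\qquad T=\lfloor N^{\varepsilon/4}\rfloor.
\end{align*}
By (\ref{eq:pattern}), we have $|\mathcal H|\leq y^r$ and $\frac\varepsilon2\log N\leq y\leq\log N$. The prime number theorem gives $WTD\leq N^{1-\varepsilon/8}$. Hence $a+Wt\mathcal H\subseteq[1,N]$ for all $1\leq a\leq X$ and $1\leq t\leq T$.

\medskip
For $p\leq z$, let $F_p(a,t)=1$ if $p^r\mid a+Wth$ for some $h\in\mathcal H$, and $F_p(a,t)=0$ otherwise. This function is homogeneous modulo $p^r$. Let $\tau_p=\E F_p$. If $p\leq y$, then $F_p(a,t)=1$ implies $p\mid a$, so $\tau_p\leq1/p$. If $p>y$, then $\tau_p\leq y^r/p^r\leq y^2/p^2$. Thus $\prod_{p\leq z}(1-\tau_p)\geq V$ by Lemma~\ref{lem:density}.

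\medskip
Let $K=\lceil5rB/\varepsilon\rceil$. For large $N$ we have $z^r\leq T^{1/10}$, and Lemma~\ref{lem:weights}(4) gives $\prod_{p\in S}p^r\leq N^{rB}\leq T^K$ whenever $\lambda(S)\neq0$. So Theorem~\ref{thm:sieve}, with $T$ in place of $X$, applies to each such $S$. By Lemma~\ref{lem:weights}, the proportion of pairs $(a,t)$ with $F_p(a,t)=0$ for all $p\leq z$ is at least
\begin{align*}
\sum_S\lambda(S)\,\E_{a\leq X,\,t\leq T}\prod_{p\in S}F_p(a,t)=\sum_S\lambda(S)\tau_S+O_\varepsilon(e^{B\ell}T^{-\delta})\geq\frac V3,
\end{align*}
where we used $\ell=o(\log N)$. By Lemma~\ref{lem:large}, applied with $d=Wt$ for each $t$, the primes above $z$ exclude a proportion of at most $V/10$ of all pairs. So some pair $(a,t)$ remains, and we take $d=Wt$.
\end{proof}

\section{Arithmetic progressions}\label{sec:ap}

In Section~\ref{sec:pattern} the denominator $t$ was as large as a small power of $N$. For $\mathcal H=\{0,\dots,y^r-1\}$ we now reduce its size to $e^{O(\ell)}$. For $\Phi:\Z/M\Z\to\mathbb C$, write
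\begin{align*}
\widehat\Phi(b)=\E_x\Phi(x)e(-bx/M)\quad\mbox{ and }\quad\|\widehat\Phi\|_1=\sum_{-M/2<b\leq M/2}|\widehat\Phi(b)|.
\end{align*}
The quantity $\|\widehat\Phi\|_1$ is submultiplicative in $\Phi$. It does not change if the argument of $\Phi$ is multiplied by a unit, or if $\Phi$ is regarded as a function modulo a multiple of $M$.

\subsection{Choosing a single denominator}
For most prime denominators, the modulus $M$ in the usual error term can be replaced by $t$.

\begin{lemma}\label{lem:denominator}
Let $\Phi:\Z/M\Z\to\mathbb C$ and $\beta>0$. For $(t,M)=1$, let $\bar t$ be the inverse of $t$ modulo $M$. Then for all but at most $\beta^{-1}\|\widehat\Phi\|_1\log M/\log2$ primes $t\nmid M$, and for all $X\in\mathbb N$,
\begin{align*}
\Big|\sum_{a=1}^X\Phi(a\bar t)-X\,\E\Phi\Big|\leq\beta X+t\|\widehat\Phi\|_1.
\end{align*}
\end{lemma}

\begin{proof}
Write $t\bar t=1+jM$, so that $(j,t)=1$ and
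\begin{align*}
\frac{b\bar t}M=\frac{bj}t+\frac b{tM}.
\end{align*}
If $|b|\leq M/2$ and $t\nmid b$, this number has distance at least $1/(2t)$ from $\Z$, and so $|\sum_{a\leq X}e(ab\bar t/M)|\leq t$. By Fourier inversion, the left hand side in the lemma is therefore at most $XE(t)+t\|\widehat\Phi\|_1$, where $E(t)$ is the sum of $|\widehat\Phi(b)|$ over the non-zero multiples $b$ of $t$ in $(-M/2,M/2]$. Each such $b$ has at most $\log M/\log2$ prime factors. Hence the sum of $E(t)$ over all primes $t$ is at most $\|\widehat\Phi\|_1\log M/\log2$. This bounds the number of primes with $E(t)>\beta$.
\end{proof}

\begin{lemma}\label{lem:majorant}
Let $1\leq k<q$ be integers and $\sigma=k/q$. There is a function $u:\Z/q\Z\to[0,1]$ which equals $1$ on $\{0,\dots,k-1\}$ and satisfies $\E u\leq1-(1-\sigma)^2$ and $\|\widehat u\|_1\leq3$.
\end{lemma}

\begin{proof}
Let $h=\lceil q\sigma(1-\sigma)\rceil$, $I=\{1-h,\dots,k-1\}$ and $J=\{0,\dots,h-1\}$. The number $\tau=|I|/q$ satisfies $\sigma\leq\tau\leq\sigma+\sigma(1-\sigma)=1-(1-\sigma)^2$. In particular, we may regard $I$ and $J$ as subsets of $\Z/q\Z$. The function $u(x)=h^{-1}\sum_{j\in J}1_I(x-j)$ takes values in $[0,1]$, equals $1$ on $\{0,\dots,k-1\}$ and has mean $\tau$. By the Cauchy--Schwarz inequality and Parseval's identity,
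\begin{align*}
\sum_{b\neq0}|\widehat u(b)|=\frac qh\sum_{b\neq0}|\widehat{1_I}(b)\widehat{1_J}(b)|\leq\left(\frac{q\tau(1-\tau)}h\right)^{1/2}\leq\sqrt2,
\end{align*}
since $\tau\leq2\sigma$ and $1-\tau\leq1-\sigma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ap}}
The lower bound comes from the following construction.

\begin{lemma}\label{lem:ap}
For every large integer $y$, there are a prime $t\leq e^{O(\ell)}$ and an integer $1\leq a\leq Wt$ such that $a+jWt$ is $r$-free for all $0\leq j<y^r$.
\end{lemma}

\begin{proof}
\underline{Step 1}: A minorant. For $p\leq y$, let $u_p(x)=1_{p\mid x}$, so that $\E u_p=1/p$ and $\|\widehat{u_p}\|_1=1$. For $y<p\leq z$, let $u_p(x)=u(-x/W)$, where $u$ is given by Lemma~\ref{lem:majorant} with $k=y^r$ and $q=p^r$, and the division is carried out modulo $p^r$. For these primes,
\begin{align*}
\E u_p\leq1-(1-y^2/p^2)^2\leq2y^2/p^2\quad\mbox{ and }\quad\|\widehat{u_p}\|_1\leq3.
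\end{align*}
Let $M=\prod_{p\leq z}p^r\leq4^{rz}$, and define $\Phi(x)=\sum_S\lambda(S)\prod_{p\in S}u_p(x)$ on $\Z/M\Z$. By Lemma~\ref{lem:density}, Lemma~\ref{lem:weights} and the Chinese remainder theorem,
\begin{align}\label{eq:phi}
\Phi(x)\leq\prod_{p\leq z}(1-u_p(x)),\qquad\E\Phi\geq\frac V2,\qquad\|\widehat\Phi\|_1\leq e^{B\ell}.
\end{align}

\underline{Step 2}: The choice of $t$. We apply Lemma~\ref{lem:denominator} with $\beta=V/8$. There are at most $16rze^{B\ell}/V=e^{O(\ell)}$ exceptional primes. Hence there is a non-exceptional prime $t$ with $z<t\leq e^{O(\ell)}$. Put $d=Wt$. Since $d/t=W\geq e^{y/2}$, we obtain
\begin{align*}
\sum_{a=1}^d\Phi(a\bar t)\geq\frac{Vd}2-\frac{Vd}8-te^{B\ell}\geq\frac{Vd}4.
\end{align*}
By (\ref{eq:phi}), at least $Vd/4$ integers $1\leq a\leq d$ satisfy $u_p(a\bar t)<1$ for every $p\leq z$.

\medskip
\underline{Step 3}: The choice of $a$. Consider such an $a$, and let $0\leq j<y^r$. If $p\leq y$, then $p\nmid a$ and $p\mid d$, so $p\nmid a+jd$. If $y<p\leq z$ and $p^r\mid a+jd$, then $-a\bar t/W\equiv j\bmod p^r$. This would give $u_p(a\bar t)=1$, which is excluded. Finally, Lemma~\ref{lem:large} with $X=d$ and $N=y^rd$ shows that the primes above $z$ exclude at most $Vd/10$ values of $a$. So a suitable $a$ exists.
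\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ap}]
Write $L=\log N$.

\medskip
\underline{Lower bound}: The terms of the progression in Lemma~\ref{lem:ap} are at most $y^rWt\leq\exp(y+Cy/\log y)$, for some $C=C(r)$. For $y=\lfloor L-CL/\log L\rfloor$ this is at most $N$. Hence $G_r(N)\geq y^r=(1+O(1/\log L))L^r$.

\medskip
\underline{Upper bound}: Consider a progression of $k$ $r$-free numbers in $[1,N]$ with difference $d\geq1$. If $p^r\leq k$ and $p\nmid d$, then its terms cover all classes modulo $p^r$, which is impossible. Thus $\vartheta(k^{1/r})\leq\log d\leq L$, and so $k^{1/r}\leq L+O(L/\log L)$.
\end{proof}

\subsection{Hilbert cubes}
Let $H(N)$ be the largest $n$ for which there are $a_0,\dots,a_n\in\mathbb N$, not necessarily distinct, such that the cube $a_0+\{0,a_1\}+\dots+\{0,a_n\}$ consists of squarefree numbers in $[1,N]$. By (\ref{eq:kon}) and~\cite{CMY}, we know that $H(N)\asymp(\log N)^2$. We do not obtain an asymptotic formula here, but the remaining gap is a factor of $9/(4-\sqrt2)^2=1.346\ldots$

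\begin{cor}
As $N\to\infty$,
\begin{align*}
(1+o(1))(\log N)^2\leq H(N)\leq\left(\frac9{(4-\sqrt2)^2}+o(1)\right)(\log N)^2.
\end{align*}
\end{cor}

\begin{proof}
Taking $a_1=\dots=a_n$ shows that $H(N)\geq G_2(N)-1$. So the lower bound follows from Theorem~\ref{thm:ap}.

\medskip
Now take a cube of dimension $n=H(N)$ and a prime $p$. We claim that fewer than $p-1$ of $a_1,\dots,a_n$ are coprime to $p$, or that fewer than $p^2-1$ of them are non-zero modulo $p^2$. If not, we can reorder them so that $p\nmid a_i$ for $1\leq i<p$ and $p^2\nmid a_i$ for $1\leq i<p^2$. Let $S_i$ be the image of $a_0+\{0,a_1\}+\dots+\{0,a_i\}$ in $\Z/p^2\Z$.

Each of the first $p-1$ steps enlarges the image modulo $p$, unless that image is already complete. So $S_{p-1}$ meets every class modulo $p$. If $S_i=S_{i-1}$ for some $p\leq i<p^2$, then $S_{i-1}$ is invariant under translation by $a_i$, hence also by $p$, and so it is all of $\Z/p^2\Z$. Otherwise $|S_{p^2-1}|\geq p+(p^2-p)=p^2$. In both cases the cube contains a multiple of $p^2$, and this contradiction proves the claim.

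\medskip
It follows that $p$ divides $a_1\cdots a_n$ to the power at least $\min\{n-p,2(n-p^2)\}$. Since $a_1\cdots a_n\leq N^n$, the prime number theorem gives
\begin{align*}
\log N\geq\sum_{p\leq\sqrt n}\min\left\{1-\frac pn,\,2-\frac{2p^2}n\right\}\log p=(1+o(1))\sqrt n\int_0^1\min\{1,2-2x^2\}\,dx.
\end{align*}
The integral equals $(4-\sqrt2)/3$, and the upper bound follows.
\end{proof}

\end{document}
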